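# The two-term trace estimate for stable processes, one path at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bañuelos–Kulczycki estimate for the heat trace of a symmetric stable process killed on leaving an $R$-smooth set. We fix a path and measure the set of starting points from which it leaves the domain. The error is quadratic in the size of the path, and a reflection inequality bounds its mean. No potential theory and no boundary estimates of heat kernels are needed. The proof gives an explicit constant and applies to every isotropic unimodal Lévy process with bounded densities.

## 1. Introduction

Let $d\ge2$, and let $X$ be a Lévy process in $\mathbb R^d$ with càdlàg paths and transition density $p_t(x-y)$. For an open set $U$ put $\tau_U=\inf\{u\ge0:X_u\notin U\}$ and

$$
r_U(t,x,y)=E^x\big[\tau_U<t;\ p_{t-\tau_U}(X_{\tau_U}-y)\big].
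$$

The killed process has density $p_U(t,x,y)=p_t(x-y)-r_U(t,x,y)$. The heat trace of a bounded open set $D$ is therefore

$$
Z_D(t)=\int_Dp_D(t,x,x)\,dx=p_t(0)|D|-\int_Dr_D(t,x,x)\,dx. \tag{1}
$$

The set $D$ is *$R$-smooth* if for every $z\in\partial D$ there are two open balls of radius $R$, tangent at $z$, one contained in $D$ and the other in $\mathbb R^d\setminus\overline D$.

We write $|D|$ for the volume, $|\partial D|=\mathcal H^{d-1}(\partial D)$ for the surface area, and $\omega_d$ for the area of the unit sphere in $\mathbb R^d$. Let $e_1,\dots,e_d$ be the standard basis, let $H=\{x:x_1>0\}$, and put

$$
C_H(t)=\int_0^\infty r_H(t,qe_1,qe_1)\,dq .
$$

Our aim is the following result. Apart from the value of $C_3$, it is [2, Theorem 1.1] for $\alpha<2$ and is due to van den Berg [5] for $\alpha=2$.

**Theorem A.** *Let $X$ be the symmetric $\alpha$-stable process, $E^0e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$, with $0<\alpha\le2$. Let $D\subset\mathbb R^d$, $d\ge2$, be bounded, open and $R$-smooth. Then for all $t>0$,*

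$$
\left|Z_D(t)-\frac{C_1|D|}{t^{d/\alpha}}+\frac{C_2|\partial D|\,t^{1/\alpha}}{t^{d/\alpha}}\right|\le\frac{C_3|D|\,t^{2/\alpha}}{R^2\,t^{d/\alpha}},
$$

*where*

$$
C_1=p_1(0)=\frac{\omega_d\Gamma(d/\alpha)}{(2\pi)^d\alpha},\qquad C_2=C_H(1),\qquad C_3=\frac{2d^2(d+2)\,\Gamma\big(1+\frac{d-2}{\alpha}\big)}{(4\pi)^{d/2}\,\Gamma(d/2)}.
$$

In the plane, $C_3=8/\pi$ for every $\alpha$.

The argument needs only one property of the Lévy process:

**(U)** For every $t>0$, the density $p_t(x)$ is bounded, continuous, and a nonincreasing function of $|x|$.

Under (U) we write $p_t(r)$ for the value at $|x|=r$, and set $J(t)=\int_0^\infty r\,p_t(r)\,dr$. Split this integral at $a=p_t(0)^{-1/d}$. Since $d\ge2$ and $\omega_d\int_0^\infty r^{d-1}p_t(r)\,dr=1$,

$$
J(t)\le\frac{p_t(0)a^2}{2}+\frac{a^{2-d}}{\omega_d}=\Big(\frac12+\frac1{\omega_d}\Big)p_t(0)^{1-2/d}<\infty. \tag{2}
$$

Theorem A follows by scaling from the next statement.

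**Theorem B.** *Assume (U). Let $D\subset\mathbb R^d$, $d\ge2$, be bounded, open and $R$-smooth. Then for all $t>0$,*

$$
\Big|Z_D(t)-p_t(0)|D|+C_H(t)|\partial D|\Big|\le d^2(d+2)\,\frac{|D|}{R^2}\,J(t).
$$

### Previous work

The first term in Theorem A is due to Blumenthal and Getoor [6]. The proof of Bañuelos and Kulczycki rests on a pointwise comparison of $r_D(t,x,x)$ with its analogue for a tangent half-space [2, Proposition 3.1]. That comparison uses Green function bounds, intrinsic ultracontractivity, a space-time Ikeda–Watanabe formula, boundary decay of killed heat kernels, and the Poisson kernel of a ball. It ends with singular integrals over the region between two tangent balls.

Bañuelos, Mijena and Nane [4] treated relativistic stable processes by reducing to that proposition. The most general uniform estimate I know is that of Bogdan and Siudeja [7, Theorem 3.1]. It covers pure-jump unimodal processes with weak lower and upper scaling. For small $t$ its remainder has order $|D|R^{-2}p_t(0)^{1-2/d}$, with a constant depending on the process. Their proof also goes through the pointwise comparison, using boundary estimates for heat kernels, Green functions and Poisson kernels.

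Two-term asymptotics with weaker remainders are known for rougher sets. For Lipschitz domains see Bañuelos, Kulczycki and Siudeja [3], Park and Song [12], and Armstrong [1]. Frank and Geisinger [9] treat eigenvalue sums on $C^{1,\gamma}$ domains by semiclassical methods. These results do not give the remainder in Theorem A.

### What is new

The main contribution is the proof, which dispenses with the pointwise comparison and all the tools listed above. Beyond calculus, it uses the strong Markov property, the coarea formula, and the fact that an $L$-Lipschitz map multiplies $\mathcal H^{d-1}$ by at most $L^{d-1}$. See [8] for the last two.

There are two by-products. The constant $C_3$ is explicit. Also, by (2), Theorem B gives an estimate of the Bogdan–Siudeja form with no scaling hypothesis, for all $t$ and $R$, and with a constant depending only on $d$.

Several ingredients are classical, and each is proved below in the form we need.

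- Viewing the trace through pinned paths goes back to Kac [10].
- Tangent balls and parallel surfaces are used in [5] and [2]. Lemma 1 is a variant of [5, Lemma 5], and the Lipschitz bound on the normal is standard (see [13]).
- The support function of a small set is known to govern the first-order volume change under dilation or erosion by that set (see [11]).
- Inequality (9) is a form of André's reflection principle.

## 2. Two geometric lemmas

Fix a bounded $R$-smooth open set $D$, and let $\delta(x)=\operatorname{dist}(x,\partial D)$. For $z\in\partial D$, write the inner and outer balls as $B(z-Rn_z,R)$ and $B(z+Rn_z,R)$, where $|n_z|=1$. Expanding the inequalities $|w\pm Rn_z|^2<R^2$ gives, for every $w\in\mathbb R^d$,

$$
w\cdot n_z<-\frac{|w|^2}{2R}\ \Longrightarrow\ z+w\in D,\qquad\quad w\cdot n_z>\frac{|w|^2}{2R}\ \Longrightarrow\ z+w\notin D. \tag{3}
$$

Let $x\in D$, and let $z$ be any boundary point nearest to $x$. The ball $B(x,\delta(x))\subset D$ is disjoint from the outer ball at $z$, and both have $z$ on their boundary. They are therefore tangent at $z$, so

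$$
x=z-\delta(x)\,n_z. \tag{4}
$$

The function $\delta$ is Lipschitz, with $|\nabla\delta|=1$ almost everywhere in $D$. Put $\Sigma_q=\{x\in D:\delta(x)=q\}$. By the coarea formula, for $a\ge0$,

$$
V(a):=|\{x\in D:\delta(x)\le a\}|=|\{x\in D:\delta(x)<a\}|=\int_0^a\mathcal H^{d-1}(\Sigma_q)\,dq. \tag{5}
$$

**Lemma 1.** *We have $|\partial D|\le d|D|/R$, and*

$$
\big|V(a)-a|\partial D|\big|\le\frac{d^2|D|}{R^2}\,a^2\qquad\text{for all }a\ge0.
$$

*Proof.* Let $y,z\in\partial D$. The inner ball at either point is disjoint from the outer ball at the other, so

$$
|(y-z)\pm R(n_y+n_z)|^2\ge4R^2 .
$$

Averaging over the two signs gives

$$
|y-z|^2\ge R^2\big(4-|n_y+n_z|^2\big)=R^2|n_y-n_z|^2 .
$$

Hence, for $0<q<R$, the map $z\mapsto z-qn_z$ multiplies distances by a factor between $1-q/R$ and $1+q/R$. It sends $\partial D$ into $\Sigma_q$, because $B(z-qn_z,q)$ lies in the inner ball at $z$. It is onto $\Sigma_q$ by (4). Therefore

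$$
(1-q/R)^{d-1}|\partial D|\le\mathcal H^{d-1}(\Sigma_q)\le(1+q/R)^{d-1}|\partial D|. \tag{6}
$$

Integrating the lower bound over $(0,R)$ gives $|D|\ge V(R)\ge R|\partial D|/d$, which is the first claim.

For $0\le q\le R/d$ we have $(1-q/R)^{d-1}\ge1-dq/R$ and $(1+q/R)^{d-1}\le e^{dq/R}\le1+2dq/R$. So for $a\le R/d$, (5) and (6) give

$$
\big|V(a)-a|\partial D|\big|\le\frac{d|\partial D|}{R}\,a^2\le\frac{d^2|D|}{R^2}\,a^2 .
$$

For $a>R/d$, use $V(a)\le|D|$ and $a|\partial D|\le(da/R)|D|$. Both numbers then lie in $[0,(da/R)^2|D|]$, which proves the bound in this case too. ∎

Now let $K\subset\mathbb R^d$ be any bounded set containing $0$. For a unit vector $n$ define

$$
\rho=\sup_{k\in K}|k|,\qquad h(n)=\sup_{k\in K}k\cdot n,
$$

so that $0\le h(n)\le\rho$. Set

$$
h_-(n)=\max\Big(h(n)-\frac{2\rho^2}{R},\,0\Big),\qquad h_+(n)=\min\Big(h(n)+\frac{2\rho^2}{R},\,\rho\Big).
$$

Both numbers lie in $[0,\rho]$ and within $2\rho^2/R$ of $h(n)$. We do not assume that $\rho$ is small.

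**Lemma 2.** *Let $x\in D$, let $z$ be a nearest boundary point, and let $n=n_z$. Then*

$$
\delta(x)<h_-(n)\quad\Longrightarrow\quad x+K\not\subset D\quad\Longrightarrow\quad\delta(x)\le h_+(n).
$$

*Proof.* If $\delta(x)>\rho$, all three statements are false. Suppose $\delta(x)\le\rho$. For $k\in K$, (4) gives $x+k=z+w$ with $w=k-\delta(x)n$. Here

$$
w\cdot n=k\cdot n-\delta(x),\qquad\frac{|w|^2}{2R}\le\frac{2\rho^2}{R}.
$$

If $\delta(x)<h_-(n)$, then some $k\in K$ has $w\cdot n>2\rho^2/R$, and $x+k\notin D$ by (3).

If $x+k\notin D$ for some $k\in K$, then (3) forces $w\cdot n\ge-2\rho^2/R$. Thus $\delta(x)\le h(n)+2\rho^2/R$. Since also $\delta(x)\le\rho$, we get $\delta(x)\le h_+(n)$. ∎

## 3. The range of the path

Assume (U). Then $p_u*p_v=p_{u+v}$ everywhere, and the law of $X$ under $P^0$ is invariant under orthogonal maps.

Fix $0<s<t$. We stop at time $s$ only to avoid constructing a bridge. For open $U$ put

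$$
r_U^s(x,y)=E^x\big[\tau_U<s;\ p_{t-\tau_U}(X_{\tau_U}-y)\big].
$$

This increases to $r_U(t,x,y)$ as $s\uparrow t$. Apply the strong Markov property at $\tau_U$, together with $p_{s-u}*p_{t-s}=p_{t-u}$ for $u<s$. For all $x,y\in\mathbb R^d$ we obtain

$$
r_U^s(x,y)=E^x\big[\tau_U<s;\ p_{t-s}(X_s-y)\big]\le p_t(x-y). \tag{7}
$$

Define a finite measure $Q$ on paths and a random set $K$ by

$$
Q(A)=E^0\big[A;\ p_{t-s}(X_s)\big],\qquad K=\{X_u:0\le u<s\},
$$

and write $Q[F]=\int F\,dQ$. The set $K$ is bounded and contains $0$. The translated path $x+X$ exits $U$ before time $s$ exactly when $x+K\not\subset U$. So (7) with $y=x$ reads

$$
r_U^s(x,x)=Q(x+K\not\subset U). \tag{8}
$$

Let $\rho$, $h$ and $h_\pm$ be the quantities of Section 2 for this $K$. They are measurable, since the suprema may be taken over rational times. The measure $Q$ is invariant under orthogonal maps, so *the joint law of $(h(n),\rho)$ under $Q$ does not depend on the unit vector $n$*. Put

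$$
M=h(-e_1),\qquad M_\pm=h_\pm(-e_1).
$$

**Lemma 3.** *We have*

$$
Q[M]=\int_0^\infty r_H^s(qe_1,qe_1)\,dq\qquad\text{and}\qquad Q[\rho^2]\le d\,J(t).
$$

*Proof.* Let $q>0$ and $x=qe_1$. Then $\{M>q\}\subset\{x+K\not\subset H\}\subset\{M\ge q\}$. By (8),

$$
Q(M>q)\le r_H^s(x,x)\le Q(M\ge q).
$$

Integrating in $q$ gives the first claim.

On $\{\tau_H<s\}$, right-continuity gives $X_{\tau_H}\notin H$. So $X_{\tau_H}$ is at least as close to $-x$ as to $x$. By (U) and (7),

$$
r_H^s(x,x)\le r_H^s(x,-x)\le p_t(2q). \tag{9}
$$

Hence

$$
Q[M^2]=\int_0^\infty2q\,Q(M>q)\,dq\le\int_0^\infty2q\,p_t(2q)\,dq=\tfrac12J(t).
$$

Finally, $\rho^2\le\sum_{i=1}^d\big(h(e_i)^2+h(-e_i)^2\big)$, and each of these $2d$ terms has the same law as $M^2$. ∎

Letting $s\uparrow t$ in (9) also shows that $C_H(t)\le\int_0^\infty p_t(2q)\,dq<\infty$.

## 4. Proofs of the theorems

**Proof of Theorem B.** Fix $x\in D$, and let $n$ be as in Lemma 2. Under $Q$, the variable $h_\pm(n)$ has the same law as $M_\pm$. So Lemma 2 and (8) give

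$$
Q\big(\delta(x)<M_-\big)\le r_D^s(x,x)\le Q\big(\delta(x)\le M_+\big).
$$

Integrate over $x\in D$. By Tonelli's theorem and (5),

$$
Q\big[V(M_-)\big]\le\int_Dr_D^s(x,x)\,dx\le Q\big[V(M_+)\big]. \tag{10}
$$

Recall that $0\le M_\pm\le\rho$ and $|M_\pm-M|\le2\rho^2/R$. By Lemma 1, for every path,

$$
\big|V(M_\pm)-M|\partial D|\big|\le\frac{d^2|D|}{R^2}\,\rho^2+\frac{2\rho^2}{R}\,|\partial D|\le d(d+2)\frac{|D|}{R^2}\,\rho^2 .
$$

Insert this into (10) and apply Lemma 3:

$$
\left|\int_Dr_D^s(x,x)\,dx-|\partial D|\int_0^\infty r_H^s(qe_1,qe_1)\,dq\right|\le d^2(d+2)\frac{|D|}{R^2}\,J(t).
$$

Let $s\uparrow t$. By monotone convergence and (1), the two integrals tend to $p_t(0)|D|-Z_D(t)$ and $C_H(t)$, respectively. ∎

**Proof of Theorem A.** The stable density is bounded and continuous by Fourier inversion, which also gives the stated value of $p_1(0)$. By Bochner subordination it is a mixture of Gaussians:

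$$
p_t(x)=E\big[(4\pi S_t)^{-d/2}e^{-|x|^2/(4S_t)}\big],\qquad\text{where } Ee^{-\lambda S_t}=e^{-t\lambda^{\alpha/2}}.
$$

So (U) holds.

Under $P^0$, the process $(X_{tu})_{u\ge0}$ has the same law as $(t^{1/\alpha}X_u)_{u\ge0}$. Since $H$ is invariant under dilations,

$$
p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x),\qquad r_H(t,x,x)=t^{-d/\alpha}r_H(1,t^{-1/\alpha}x,t^{-1/\alpha}x).
$$

It follows that

$$
p_t(0)=C_1t^{-d/\alpha},\qquad C_H(t)=C_2t^{(1-d)/\alpha},\qquad J(t)=J(1)\,t^{(2-d)/\alpha}.
$$

Theorem B now gives the estimate with $C_3=d^2(d+2)J(1)$, which is finite by (2) and depends only on $d$ and $\alpha$.

It remains to evaluate $J(1)$. For $\gamma>0$,

$$
E\,S_1^{-\gamma}=\frac1{\Gamma(\gamma)}\int_0^\infty\lambda^{\gamma-1}e^{-\lambda^{\alpha/2}}\,d\lambda=\frac{\Gamma(1+2\gamma/\alpha)}{\Gamma(1+\gamma)},
$$

and the last expression is also correct for $\gamma=0$. Integrating the Gaussian mixture against $r\,dr$ gives

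$$
J(1)=\frac{2}{(4\pi)^{d/2}}\,E\,S_1^{-(d-2)/2}=\frac{2\,\Gamma\big(1+\frac{d-2}{\alpha}\big)}{(4\pi)^{d/2}\,\Gamma(d/2)}.\qquad∎
$$

**Remark (why no boundary estimates are needed).** The proofs in [2] and [7] fix $x$ and bound the mass of paths that distinguish $D$ from its tangent half-space. This calls for fine information about where the process lands near the boundary. The trace only requires the integral over $x$. For a fixed path, the corresponding starting points have depths in an interval of length at most $4\rho^2/R$ along each normal. Integrating in $x$ first therefore leaves only the second moment of $\rho$ to estimate.

## References

1. G. Armstrong, *On the trace of unimodal Lévy processes on Lipschitz domains*, arXiv:1710.00994.
2. R. Bañuelos and T. Kulczycki, *Trace estimates for stable processes*, Probab. Theory Related Fields 142 (2008), 313–338; arXiv:0707.4313.
3. R. Bañuelos, T. Kulczycki and B. Siudeja, *On the trace of symmetric stable processes on Lipschitz domains*, J. Funct. Anal. 257 (2009), 3329–3352; arXiv:0903.1198.
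4. R. Bañuelos, J. Mijena and E. Nane, *Two-term trace estimates for relativistic stable processes*, J. Math. Anal. Appl. 410 (2014), 837–846; arXiv:1309.2507.
5. M. van den Berg, *On the asymptotics of the heat equation and bounds on traces associated with the Dirichlet Laplacian*, J. Funct. Anal. 71 (1987), 279–293.
6. R. M. Blumenthal and R. K. Getoor, *The asymptotic distribution of the eigenvalues for a class of Markov operators*, Pacific J. Math. 9 (1959), 399–408.
7. K. Bogdan and B. A. Siudeja, *Trace estimates for unimodal Lévy processes*, J. Evol. Equ. 16 (2016), 857–876; arXiv:1503.09126.
8. L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992, §§2.4 and 3.4.
9. R. L. Frank and L. Geisinger, *Refined semiclassical asymptotics for fractional powers of the Laplace operator*, J. Reine Angew. Math. 712 (2016), 1–37; arXiv:1105.5181.
10. M. Kac, *Can one hear the shape of a drum?*, Amer. Math. Monthly 73 (1966), no. 4, part II, 1–23.
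11. M. Kiderlen and J. Rataj, *On infinitesimal increase of volumes of morphological transforms*, Mathematika 53 (2006), 103–127.
12. H. Park and R. Song, *Trace estimates for relativistic stable processes*, Potential Anal. 41 (2014), 1273–1291; arXiv:1212.2943.
13. G. Walther, *Granulometric smoothing*, Ann. Statist. 25 (1997), 2273–2299.
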